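# Ax–Kochen–Ershov Principles for Valued Fields as Modules over Rings of Additive Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ax–Kochen–Ershov principles for all maximal valued fields of positive characteristic, viewed as valued modules over rings of additive polynomials. The scalars may be taken from a maximal field with arbitrary value group, residue field and degree of imperfection. We eliminate quantifiers relative to leading terms, using a finiteness theorem for simultaneous optimal approximation. We also identify the first order axiom under which a henselian field is an elementary submodule of its maximal immediate extensions.

## 1. Introduction

In positive characteristic, Ax–Kochen–Ershov principles hold for tame fields [Ku3]. For imperfect maximal fields such as $\mathbb F_p((t))$ or $\mathbb F_p((t))((\mathbb Q))$ they are unknown. Kuhlmann showed in [Ku1] that the obvious axioms are incomplete, because they miss properties of additive polynomials. In [Ku2] he therefore proposed, following van den Dries, to study first the structure that retains only addition, scalars, the Frobenius and the valuation. Open Problem 8 of that paper asks how extensions of such valued modules are built, and whether they satisfy Ax–Kochen–Ershov principles.

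I will prove these principles for all maximal fields. Consequently, whatever is said about a maximal field by quantifying over additively occurring variables is controlled by its value group and residue field. The coefficients may be arbitrary elements of the field. I do not settle the corresponding problem for the full language of valued fields, in particular not the decidability of the field $\mathbb F_p((t))$.

The theorems are stated and compared with earlier work in Section 2. Section 3 contains the normal form on which everything rests. The remaining sections give the proofs.

## 2. Valued $K[\varphi]$-modules and their model theory

All fields have characteristic $p>0$. For a valued field $(L,v)$, the value group is $vL$, the residue field $Lv$, the valuation ring $\mathcal O_L$ and its maximal ideal $\mathcal M_L$. A valued field is **maximal** if it has no proper immediate extension. Examples are all power series fields $k((\Gamma))$ and all trivially valued fields. A **$p$-polynomial** is an additive polynomial in several variables plus a constant.

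The set of **leading terms** of $L$ is
$$\mathrm{RV}(L)=L^\times/(1+\mathcal M_L)\cup\{0\},$$
with canonical map $\mathrm{rv}:L\to \mathrm{RV}(L)$. It carries multiplication, the relation $vr\le vs$, and the relations
$$\Sigma(r;\mathrm{rv}\,x_1,\dots,\mathrm{rv}\,x_k)\ :\Longleftrightarrow\ \mathrm{rv}(x_1+\dots+x_k)=r\ \text{ and }\ vx_i\ge vr \text{ for all } i .$$
These do not depend on the representatives $x_i$. The value group and the residue field are interpretable in $\mathrm{RV}(L)$. For such structures, see [Bas] and [Fl].

Let $K$ be a valued subfield of $L$, and let $\varphi$ denote the Frobenius. By $L$ **as a valued $K[\varphi]$-module** I mean the two-sorted structure consisting of

- $L$ with $+$, $-$, $0$, $1$, $\varphi$ and multiplication by each element of $K$,
- $\mathrm{RV}(L)$ with the above structure and constants for $\mathrm{RV}(K)$,
- the map $\mathrm{rv}$.

The terms of the first sort are exactly the $p$-polynomials over $K$. Valuation divisibility is definable, and so is multiplication of leading terms. Formulas that only involve the second sort will be called **RV-formulas**.

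### 2.1 The Ax–Kochen–Ershov principles

We write $\prec_\exists$ for "existentially closed in".

**Theorem 1.** *Let $K$ be a maximal field, and let $L,L_1,L_2$ be valued field extensions of $K$.*

*a) If $vK\prec_\exists vL$ and $Kv\prec_\exists Lv$, then $K\prec_\exists L$ as valued $K[\varphi]$-modules.*

*b) If $L$ is maximal, $vK\prec vL$ and $Kv\prec Lv$, then $K\prec L$ as valued $K[\varphi]$-modules.*

*c) Assume that $L_1,L_2$ are maximal, the groups $vL_i/vK$ are torsion free and the extensions $L_iv|Kv$ are separable. If $vL_1\equiv vL_2$ over $vK$ and $L_1v\equiv L_2v$ over $Kv$, then $L_1\equiv L_2$ as valued $K[\varphi]$-modules.*

For $K=\mathbb F_p$, the conditions on torsion and separability in c) hold automatically. So the theory of a maximal field as a valued $\mathbb F_p[\varphi]$-module depends only on the theories of its value group and residue field.

**Corollary 2.** *A maximal field with decidable value group and decidable residue field is decidable as a valued $\mathbb F_p[\varphi]$-module. If the elementary diagram of a countable field $k$ and the theory of $\Gamma$ are decidable, then $k((\Gamma))$ is decidable as a valued $k[\varphi]$-module.*

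### 2.2 The values of $p$-polynomials

Theorem 1 rests on two results about tuples of $p$-polynomials. Call an extension $L$ of $K$ **admissible** if $L$ is henselian, $Lv|Kv$ is separable and $vL/vK$ has no $p$-torsion. In the language of valued fields with constants for $K$, the admissible extensions form an elementary class. The maps $v$ and $\mathrm{rv}$ are applied to tuples componentwise.

**Theorem 3.** *Let $K$ be maximal and $f=(f_1,\dots,f_m)$ a tuple of $p$-polynomials over $K$ in $n$ variables. There is an existential RV-formula which in every admissible extension $L$ of $K$ defines the set*
$$\{\mathrm{rv}\,f(y)\mid y\in L^n\}.$$

The field $L$ need not be maximal, or even defectless.

Order tuples of values componentwise. A finite list $u^1,\dots,u^C$ of elements of a set $Z\subseteq L^m$ **dominates** $Z$ if every $u\in Z$ satisfies $vu\le vu^j$ for some $j$.

**Theorem 4.** *Let $L$ be maximal and $f=(f_1,\dots,f_m)$ a tuple of $p$-polynomials over $L$ in $n$ variables. Then $f(L^n)$ is dominated by a finite list.*

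For $m=1$ this says that $L$ is extremal with respect to $f_1$, as asked in the first half of Open Problem 2 of [Ku2]. For $\mathbb F_q((t))$ that case is due to van den Dries and Kuhlmann [Dr–Ku]; see also [An–Ku]. The elimination of quantifiers requires arbitrary $m$.

### 2.3 Quantifier elimination and the missing axiom

Call $L$ **additively extremal over $K$** if the following holds. For all additive polynomials $P_1,\dots,P_m$ over $K$, all $z\in L^m$ and all $\gamma_1,\dots,\gamma_{m-1}\in vL\cup\{\infty\}$, the set
$$\{\,v(z_m+P_m(y))\mid y\in L^n,\ v(z_i+P_i(y))\ge\gamma_i \text{ for } i<m\,\}$$
is empty or has a maximum. This is a scheme of first order axioms. It holds whenever all sets $z+P(L^n)$ have dominating lists, hence in every maximal field.

**Theorem 5.** *Let $K$ be maximal. Take a formula $\phi(X,R)$ in the language of valued $K[\varphi]$-modules, with module variables $X$ and leading term variables $R$. Then there are a tuple $f(X,Y)$ of $p$-polynomials over $K$, a number $C$ and an RV-formula $\psi$ with the following property.*

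*If $L$ is admissible and additively extremal over $K$ and $x$ is a tuple from $L$, then $f(x,L^n)$ has a dominating list $u^1,\dots,u^C$. For every such list and all $r$,*
$$\phi(x,r)\iff\psi(\mathrm{rv}\,u^1,\dots,\mathrm{rv}\,u^C,r).$$
*If $X$ is empty, then $\phi$ is equivalent to one and the same RV-formula in all these fields.*

In particular, $\mathrm{RV}(L)$ is stably embedded and receives no new structure from the module.

**Theorem 6.** *Let $K$ be maximal, $L$ an admissible extension of $K$, and $M$ a maximal immediate extension of $L$. The following are equivalent:*

*a) $L$ is additively extremal over $K$;*

*b) $L\prec M$ as valued $K[\varphi]$-modules;*

*c) $L\prec_\exists M$ as valued $K[\varphi]$-modules.*

Hence in parts b) and c) of Theorem 1, the fields $L,L_1,L_2$ need only be henselian and additively extremal over $K$. The henselian defectless extension of $\mathbb F_p((t))$ constructed in [Ku1] violates a). By Theorem 6, failure of optimal approximation is the only way in which an admissible field can differ, as a valued module, from its maximal immediate extensions.

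### 2.4 Earlier work and concluding remarks

Rohwer [Roh] and Onay [On3] studied $\mathbb F_p((t))$ as a module with a predicate for the valuation ring. Rohwer proved model completeness, and Onay gave axioms and proved decidability. Quantifier elimination and Ax–Kochen–Ershov theorems for valued modules were obtained by Bélair and Point [Be–Po1], [Be–Po2] and by Onay [On1], [On2], under divisibility hypotheses on the module or its residue structure. The theorems above need no such hypotheses. The state of the problem for fields is surveyed in [Ku4].

Some assumption on the scalars is necessary, because maximal immediate extensions are not unique [Ka].

**Example.** Let $K_0$ be the henselization of the perfect hull of $\mathbb F_p(t)$. For $c\in\mathbb F_p$, the polynomial $X^p-X-t^{-1}-c$ has no root in $K_0$. Indeed, modulo elements of the form $a^p-a$ we may replace $t^{-1}$ by $t^{-1/p^N}$, which has a simple pole in $\mathbb F_p(t^{1/p^N})$.

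Since this holds for every $c$, a root does not generate the unramified extension of degree $p$. As $vK_0$ is $p$-divisible, it generates an immediate extension. Enlarge this to a maximal immediate extension $M_c$ of $K_0$.

Then $X^p-X-t^{-1}$ has a root in $M_0$. It has none in $M_1$, since otherwise $X^p-X-1$ would have a root in $M_1$. So $M_0$ and $M_1$ are not elementarily equivalent as $K_0[\varphi]$-modules.

**Open Problem.** Does Theorem 1 remain true if $K$ is only assumed to be henselian and additively extremal over itself?

## 3. Valuation bases and the Frobenius

Nonzero elements $e_1,\dots,e_k\in L$ are **valuation independent** over $K$ if $v\sum c_ie_i=\min_i v(c_ie_i)$ for all $c_i\in K$. A valuation independent basis is a **valuation basis**. The first lemma is well known; it goes back at least to Baur [Bau].

**Lemma 7.** *Let $K$ be maximal and $W\subseteq L$ a finite-dimensional $K$-vector space. Every valuation independent subset of $W$ extends to a valuation basis.*

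*Proof.* Let $W_0$ be the span of the subset, and take $x\in W\setminus W_0$. For $a\in W_0$, the sets
$$\{a'\in W_0\mid v(x-a')\ge v(x-a)\}=\{a'\in W_0\mid v(a'-a)\ge v(x-a)\}$$
form a chain. In the coordinates given by the subset, each of them is a product of cosets of $\mathcal O_K$-submodules of $K$. Since $K$ is maximal, every chain of such cosets has nonempty intersection [Ka]. So some $a_0\in W_0$ maximizes $v(x-a_0)$. Adding $x-a_0$ to the subset preserves valuation independence. $\square$

**Lemma 8.** *Let $L$ be an admissible extension of $K$. If $e_1,\dots,e_k$ are valuation independent over $K$, then so are $e_1^p,\dots,e_k^p$.*

*Proof.* Group the elements of a finite family by the cosets of their values modulo $vK$. Within each group, multiply by elements of $K$ to make the values equal, and divide by one member. The family is valuation independent if and only if in each group the resulting residues are linearly independent over $Kv$.

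Raising to the $p$-th power keeps different cosets different, since $vL/vK$ has no $p$-torsion. It preserves linear independence of residues, since $Lv|Kv$ is separable. $\square$

The next proposition describes the finitely generated pieces of an extension of valued modules. They are governed by a square system of equations whose Jacobian is the identity matrix.

**Proposition 9.** *Let $K$ be maximal and $L$ admissible. Let $f_1,\dots,f_m$ be $p$-polynomials over $K$, and take $y\in L^n$. There are nonzero elements $e_0=1,e_1,\dots,e_N,w_1,\dots,w_s$ of $L$ and coefficients $a_{\mu j},b_{ji},c_{jl}\in K$ such that*
$$e_j=\sum_{i=0}^N b_{ji}e_i^p+\sum_{l=1}^s c_{jl}w_l\qquad(1\le j\le N),\tag{1}$$
$$f_\mu(y)=\sum_{j=0}^N a_{\mu j}e_j\qquad(1\le\mu\le m),\tag{2}$$
*and the following assertions hold.*

*a) In each equation, every summand on the right has value at least that of the left hand side.*

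*b) Each value $ve_j$, $vw_l$ is $0$ or lies outside $vK$.*

*c) If elements $e'_0=1,e'_j,w'_l$ of any extension field $L'$ of $K$ satisfy (1), then there is $y'\in L'^n$ with $f_\mu(y')=\sum_j a_{\mu j}e'_j$ for all $\mu$.*

*Proof.* Let $p^D$ bound the degrees of the $f_\mu$. Let $V$ be the $K$-span of $1$ and all $y_\nu^{p^d}$ with $0\le d\le D$. Choose a valuation basis $e_0=1,e_1,\dots,e_N$ of $V$.

By Lemma 8, the elements $e_0^p,\dots,e_N^p$ are valuation independent. By Lemma 7, they extend by elements $w_1,\dots,w_s$ to a valuation basis of
$$W=V+Ke_0^p+\dots+Ke_N^p .$$
Multiplying the chosen elements by scalars, we arrange b). Expanding $e_j\in W$ and $f_\mu(y)\in V$ in these two valuation bases gives (1), (2) and a).

For c), define a $K$-linear map $\sigma:W\to L'$ by $\sigma(e_i^p)=e_i'^p$ and $\sigma(w_l)=w'_l$. Then $\sigma(1)=1$, and (1) shows that $\sigma(e_j)=e'_j$. For $x=\sum c_je_j\in V$ it follows that
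$$\sigma(x^p)=\sum c_j^pe_j'^p=\sigma(x)^p .$$
Put $y'_\nu=\sigma(y_\nu)$. By induction, $\sigma(y_\nu^{p^d})=(y'_\nu)^{p^d}$ for $d\le D$. Hence $f_\mu(y')=\sigma(f_\mu(y))=\sum_j a_{\mu j}e'_j$. $\square$

We will solve (1) by solving it on leading terms and lifting. This is in the spirit of Teissier's overweight deformations [Te]. The special feature of (1) is that it is automatically smooth.

**Lemma 10.** *Let $L'$ be henselian. For $1\le i,j\le N$, take $b_{ji},g_j,x_j\in L'$ and $d_j\in L'^\times$ such that*
$$v(b_{ji}d_i^p)\ge vd_j\qquad\text{and}\qquad v\Big(g_j+\sum_{i=1}^N b_{ji}x_i^p-x_j\Big)>vd_j .$$
*Then the system $X_j=g_j+\sum_{i=1}^N b_{ji}X_i^p$ has a solution $e'\in L'^N$ with $v(e'_j-x_j)>vd_j$ for all $j$.*

*Proof.* The substitution $X_j=x_j+d_jT_j$ turns the system into
$$T_j=\epsilon_j+\sum_i\beta_{ji}T_i^p,\qquad \epsilon_j\in\mathcal M_{L'},\quad \beta_{ji}\in\mathcal O_{L'} .$$
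Its Jacobian is the identity, and $T=0$ is a solution modulo $\mathcal M_{L'}$. The multidimensional Hensel's Lemma gives a solution with entries in $\mathcal M_{L'}$. $\square$

## 4. Leading terms of the values of $p$-polynomials

**Proof of Theorem 3.** Call an existential RV-formula $\theta(R_1,\dots,R_m)$ *sound* if it implies $\exists Y\,(\mathrm{rv}\,f(Y)=R)$ in every admissible extension of $K$. We first show that for admissible $L$ and $y\in L^n$, the tuple $\mathrm{rv}\,f(y)$ satisfies a sound formula.

Apply Proposition 9. Let $\theta(R)$ say that there are nonzero leading terms $E_0=1,E_1,\dots,E_N,W_1,\dots,W_s$ such that, for $1\le j\le N$ and $1\le\mu\le m$,
$$\Sigma\big(E_j;\ (\mathrm{rv}(b_{ji})E_i^p)_i,\ (\mathrm{rv}(c_{jl})W_l)_l\big)\qquad\text{and}\qquad \Sigma\big(R_\mu;\ (\mathrm{rv}(a_{\mu j})E_j)_j\big).\tag{3}$$
By part a) of the proposition, $\mathrm{rv}\,f(y)$ satisfies $\theta$.

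To prove soundness, assume that $\theta(r)$ holds in an admissible extension $L'$. Choose representatives $x_j,w'_l\in L'$ of the witnesses $E_j,W_l$. Put
$$d_j=x_j,\qquad g_j=b_{j0}+\sum_l c_{jl}w'_l .$$
The first relations in (3) give the hypotheses of Lemma 10. We obtain $e'_j$ with $\mathrm{rv}\,e'_j=E_j$ which satisfy (1) together with the $w'_l$. By part c) of Proposition 9, there is $y'\in L'^n$ with $f_\mu(y')=\sum_j a_{\mu j}e'_j$. The second relations in (3) now give $\mathrm{rv}\,f_\mu(y')=r_\mu$. This includes the case $r_\mu=0$, in which all $a_{\mu j}$ vanish.

So in the elementary class of admissible extensions, the formula $\exists Y\,(\mathrm{rv}\,f(Y)=R)$ is equivalent to the disjunction of all sound formulas. By compactness, it is equivalent to a disjunction of finitely many of them. $\square$

## 5. Optimal approximation in maximal fields

**Lemma 11.** *Let $L$ be maximal, $L^*$ an elementary extension of the valued field $L$, and $f$ a tuple of $p$-polynomials over $L$. For every $y\in (L^*)^n$ there is $y'\in L^n$ with $vf(y')\ge vf(y)$.*

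*Proof.* The extension $L^*|L$ is admissible, so we may apply Proposition 9 to it. Each of the elements $e_j,w_l$ is a unit or has value outside $vL$. In the latter case, $p$ times its value also lies outside $vL$.

Consider an equation (1) in which $e_j$ is a unit. By part a) of the proposition, the units on its right hand side have coefficients in $\mathcal O_L$. All other summands have value $\ge0$ and $\neq 0$, hence positive value. Taking residues, we find that the residues of the units among the $e_j,w_l$ solve a system of equations over $Lv$, with $e_0v=1$.

Since $Lv\prec L^*v$, this system has a solution in $Lv$. Lift it to elements $x_j,w'_l\in\mathcal O_L$, with $x_0=1$. Put $x_j=0$ if $e_j$ is not a unit, and $w'_l=0$ if $w_l$ is not a unit. Then $vx_j\ge ve_j$ and $vw'_l\ge vw_l$ for all $j,l$. Set $g_j=b_{j0}+\sum_l c_{jl}w'_l$. We claim that
$$v\Big(g_j+\sum_{i=1}^N b_{ji}x_i^p-x_j\Big)>ve_j\qquad(1\le j\le N).$$
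If $e_j$ is a unit, this is the residue equation. Otherwise, the element in brackets has value at least $ve_j$, by part a) of the proposition. The inequality is strict because this element lies in $L$ while $ve_j\notin vL$.

Apply Lemma 10 in $L^*$, with $d_j=e_j$. It gives a solution $e'$ of $X_j=g_j+\sum_i b_{ji}X_i^p$ with $ve'_j\ge ve_j$. This system has coefficients in $L$ and the identity as its Jacobian, so it has only finitely many solutions. As $L\prec L^*$, it follows that $e'\in L^N$.

Part c) of Proposition 9 now provides $y'\in L^n$ such that, for all $\mu$,
$$vf_\mu(y')=v\sum_j a_{\mu j}e'_j\ \ge\ \min_j v(a_{\mu j}e_j)\ \ge\ vf_\mu(y).\qquad\square$$

**Proof of Theorem 4.** Suppose that no finite list dominates $f(L^n)$. Then the conditions
$$vf(Y)\not\le vf(y'),\qquad y'\in L^n,$$
are finitely satisfiable in $L$. So they are satisfied simultaneously in an elementary extension of $L$. This contradicts Lemma 11. $\square$

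## 6. Dominating lists and quantifier elimination

In this section, $K$ is maximal and $P=(P_1,\dots,P_m)$ is a tuple of additive polynomials over $K$ in $n$ variables. For an admissible extension $L$, put $H=P(L^n)$. By Theorem 3, the set $\mathrm{rv}\,H$ is defined by an RV-formula that does not depend on $L$. An element $u$ of a coset $Z$ of $H$ is called **optimal** if $vu$ is a maximal element of $vZ$.

**Lemma 12.** *Let $u,u^1,\dots,u^C$ lie in a coset $Z$ of $H$. Each of the following is expressed by an RV-formula in the leading terms of these elements. The formulas depend only on $P$ and $C$.*

*a) $u$ is optimal.*

*b) $u^1,\dots,u^C$ dominates $Z$.*

*c) $r\in\mathrm{rv}\,Z$, provided that $u^1,\dots,u^C$ dominates $Z$.*

*Proof.* a) The element $u$ fails to be optimal if and only if there is $h\in H$ such that $vh\ge vu$ and $\mathrm{rv}\,h_i=\mathrm{rv}\,u_i\neq0$ for some $i$. This condition involves only $\mathrm{rv}\,u$ and $\mathrm{rv}\,H$.

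b) For an index $j$ and $h\in H$, put
$$\gamma_i=\min\{vu^j_i,vh_i\},\qquad I=\{i\mid \mathrm{rv}\,h_i=\mathrm{rv}\,u^j_i\ne0\}.$$
The element $u^j-h$ of $Z$ has $i$-th value greater than $\gamma_i$ for $i\in I$, and equal to $\gamma_i$ otherwise. Consider the condition

$(*)$ for all $j$ and all $h\in H$ there is $l$ such that $vu^l_i\ge\gamma_i$ for all $i$, with strict inequality for $i\in I$.

It involves only $\mathrm{rv}\,H$ and the leading terms of the list. A dominating list clearly satisfies it.

Conversely, assume $(*)$ and take $u\in Z$. Choose $j$ such that the componentwise minimum $\min\{vu,vu^j\}$ is maximal among these finitely many tuples. For $h=u^j-u$, the ultrametric triangle law gives
$$\gamma=\min\{vu,vu^j\},\qquad I=\{i\mid vu_i>\gamma_i\}.$$
For the index $l$ provided by $(*)$, we have $\min\{vu,vu^l\}\ge\gamma$, with strict inequality on $I$. By the choice of $j$, the set $I$ is empty. Hence $vu=\gamma\le vu^j$.

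c) We claim that $r\in\mathrm{rv}\,Z$ if and only if there are $j$ and $s\in\mathrm{rv}\,H$ such that $\Sigma(r_i;\mathrm{rv}\,u^j_i,s_i)$ holds for all $i$. If this holds and $s=\mathrm{rv}\,h$ with $h\in H$, then $r=\mathrm{rv}(u^j+h)$. Conversely, let $r=\mathrm{rv}\,u$ with $u\in Z$, and choose $j$ with $vu\le vu^j$. Then $h=u-u^j\in H$ satisfies $vh\ge vu$, and we may take $s=\mathrm{rv}\,h$. $\square$

**Lemma 13.** *There is a number $C(P)$ such that in every maximal admissible extension of $K$, every coset of $H$ has a dominating list of length $C(P)$.*

*Proof.* By Theorem 4, the set $vZ$ has finitely many maximal elements, and one representative for each of them forms a dominating list. As repetitions are allowed, it suffices to bound the number of maximal elements.

Suppose there is no bound. By compactness, there are an admissible $L$ and a coset $z+P(L^n)$ with infinitely many optimal elements whose tuples of values are distinct. Let $M$ be a maximal immediate extension of $L$. Then $M$ is admissible and $\mathrm{RV}(M)=\mathrm{RV}(L)$. By part a) of Lemma 12, these elements remain optimal in $z+P(M^n)$. This contradicts Theorem 4. $\square$

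**Lemma 14.** *If $L$ is admissible and additively extremal over $K$, then every coset $z+P(L^n)$ has a dominating list of length $C(P)$.*

*Proof.* Let $M$ be a maximal immediate extension of $L$. By Lemma 13, it suffices to show that for every $u\in z+P(M^n)$ there is $u'\in z+P(L^n)$ with $vu'\ge vu$.

We achieve $vu'_i\ge vu_i$ for $i\le k$ by induction on $k$. Among the elements $u'\in z+P(L^n)$ that satisfy these inequalities for $i<k$, choose one for which $vu'_k$ is largest. This is possible because $L$ is additively extremal and $vM=vL$.

Suppose that $vu'_k<vu_k$. Then $h=u'-u\in P(M^n)$ satisfies
$$vh_i\ge vu_i\ \ (i<k),\qquad \mathrm{rv}\,h_k=\mathrm{rv}\,u'_k\ne0 .$$
Since $\mathrm{RV}(M)=\mathrm{RV}(L)$, Theorem 3 gives $h'\in P(L^n)$ with $\mathrm{rv}\,h'=\mathrm{rv}\,h$. The element $u'-h'$ still satisfies the first $k-1$ inequalities, and its $k$-th value is larger than $vu'_k$. This is a contradiction. $\square$

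**Proof of Theorem 5.** All equivalences in this proof are meant in the class of admissible extensions that are additively extremal over $K$. Call a formula *special* if it has the form
$$\exists Y\ \chi(\mathrm{rv}\,f(X,Y),R),\tag{4}$$
where $f$ is a tuple of $p$-polynomials over $K$ and $\chi$ is an RV-formula. Atomic formulas are equivalent to special ones, since $x=0$ if and only if $\mathrm{rv}\,x=0$. Up to equivalence, special formulas are closed under conjunction and under existential quantification over either sort.

Let $\phi$ be the formula (4). Write $f(X,Y)=f(X,0)+P(Y)$ with $P$ additive, and put $C=C(P)$. By Lemma 14, each set $f(x,L^n)$ has a dominating list of length $C$. By part c) of Lemma 12, there is an RV-formula $\psi$ such that for every such list,
$$\phi(x,r)\iff\psi(\mathrm{rv}\,u^1,\dots,\mathrm{rv}\,u^C,r).$$
So the first assertion of the theorem holds for special formulas.

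Let $\delta$ be the formula from part b) of Lemma 12. Then $\neg\phi$ is equivalent to
$$\exists Y^1\dots\exists Y^C\ (\delta\wedge\neg\psi)\big(\mathrm{rv}\,f(X,Y^1),\dots,\mathrm{rv}\,f(X,Y^C),R\big),$$
which is again special. By induction, every formula is equivalent to a special one.

Finally, if $X$ is empty, then Theorem 3 turns (4) into an RV-formula. $\square$

**Proof of Theorem 6.** a) $\Rightarrow$ b): Both $L$ and $M$ are admissible and additively extremal over $K$. By the preceding proof, every formula is equivalent in both fields to the same special formula. Since $\mathrm{RV}(L)=\mathrm{RV}(M)$, special formulas pass from $L$ up to $M$. Applying this to a formula and to its negation, we obtain $L\prec M$.

b) $\Rightarrow$ c) is trivial.

c) $\Rightarrow$ a): Take $z\in L^m$, and choose by Theorem 4 a list dominating $z+P(M^n)$. The leading terms of its members lie in $\mathrm{RV}(L)$. Since $L\prec_\exists M$, they are also the leading terms of elements of $z+P(L^n)$. These elements form a dominating list in $L$. Hence $L$ is additively extremal over $K$. $\square$

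## 7. From leading terms to value groups and residue fields

The last step is a standard splitting argument. It uses that $\aleph_1$-saturated abelian groups are pure injective (see [Ch]): a homomorphism into such a group extends from any pure subgroup to the whole group.

**Lemma 15.** *Let $L_1,L_2$ be extensions of a valued field $K$, with $vL_2/vK$ torsion free.*

*a) If $vL_1\equiv vL_2$ over $vK$ and $L_1v\equiv L_2v$ over $Kv$, then $\mathrm{RV}(L_1)\equiv\mathrm{RV}(L_2)$ over $\mathrm{RV}(K)$.*

*b) If existential sentences over $vK$ and over $Kv$ pass from $vL_1$ to $vL_2$ and from $L_1v$ to $L_2v$, respectively, then existential sentences over $\mathrm{RV}(K)$ pass from $\mathrm{RV}(L_1)$ to $\mathrm{RV}(L_2)$.*

*Proof.* Passing to elementary extensions, we may assume that $L_1$ is $\aleph_1$-saturated and that $L_2$ is $(|L_1|+\aleph_0)^+$-saturated. Then there are embeddings $g:L_1v\to L_2v$ over $Kv$ and $g':vL_1\to vL_2$ over $vK$. In case a), they can be chosen elementary.

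The subgroup $(L_1v)^\times$ of $\mathrm{RV}(L_1)^\times$ is pure, so there is a retraction $\alpha_1$ onto it. Now consider the subgroup $(L_2v)^\times\cdot\mathrm{RV}(K)^\times$ of $\mathrm{RV}(L_2)^\times$. It is pure, because the quotient is $vL_2/vK$. The identity on the first factor and $g\alpha_1$ on the second agree on their intersection $(Kv)^\times$. So they define a homomorphism on this subgroup, which extends to a retraction $\alpha_2:\mathrm{RV}(L_2)^\times\to(L_2v)^\times$.

The map $r\mapsto(\alpha_ir,vr)$ identifies $\mathrm{RV}(L_i)^\times$ with $(L_iv)^\times\times vL_i$. In these coordinates, the structure of $\mathrm{RV}(L_i)$ is uniformly defined without quantifiers from the residue field and the value group. For example, for $r\ne0$ the relation $\Sigma(r;r_1,\dots,r_k)$ says that all $vr_\nu\ge vr$ and that $\alpha_ir$ is the sum of those $\alpha_ir_\nu$ for which $vr_\nu=vr$.

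Therefore $(g,g')$ induces an embedding of $\mathrm{RV}(L_1)$ in $\mathrm{RV}(L_2)$. It fixes $\mathrm{RV}(K)$ by the choice of $\alpha_2$, and it is elementary in case a). $\square$

**Proof of Theorem 1.** a) The hypotheses imply that $Lv|Kv$ is separable and that $vL/vK$ is torsion free. So the henselization $L^h$ is admissible, and it has the same leading terms as $L$. The field $K$ is an admissible extension of itself.

An existential sentence with parameters from $K$ can be written as $\exists Y\,\chi(\mathrm{rv}\,f(Y))$ with $\chi$ an existential RV-formula. By Theorem 3, it is equivalent in both $K$ and $L^h$ to the same existential RV-sentence. If it holds in $L$, then it holds in $L^h$. By part b) of Lemma 15, with $L_1=L$ and $L_2=K$, it then holds in $K$.

c) The fields $L_1,L_2$ are admissible, and they are additively extremal by Theorem 4. By Theorem 5, every sentence is equivalent in both of them to the same RV-sentence. Now apply part a) of Lemma 15.

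b) Every element of $K$ is named by a closed term. So this is the case $L_1=K$, $L_2=L$ of part c). $\square$

**Proof of Corollary 2.** Let $K$ be the trivially valued field $\mathbb F_p$ in the first case and $k$ in the second. Consider the following axioms in the language of valued fields:

- the field is a henselian extension of $K$ and is additively extremal over $K$;
- its value group is elementarily equivalent to the given one;
- its residue field is elementarily equivalent over $K$ to the given one.

These axioms are recursively enumerable. They hold in the given field by Theorem 4. All their models are admissible extensions of $K$, so by Theorem 6 and part c) of Theorem 1 they are elementarily equivalent as valued $K[\varphi]$-modules. Hence for every sentence of the module language, either the sentence or its negation is provable from the axioms. Searching through all proofs gives a decision procedure. $\square$

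## References

[An–Ku] Anscombe, S. – Kuhlmann, F.-V.: *Notes on extremal and tame valued fields*, J. Symb. Logic **81** (2016), 400–416

[Bas] Basarab, Ş.: *Relative elimination of quantifiers for Henselian valued fields*, Ann. Pure Appl. Logic **53** (1991), 51–74

[Bau] Baur, W.: *Die Theorie der Paare reell abgeschlossener Körper*, in: Logic and Algorithmic, Monogr. Enseign. Math. **30** (1982), 25–34

[Be–Po1] Bélair, L. – Point, F.: *Quantifier elimination in valued Ore modules*, J. Symb. Logic **75** (2010), 1007–1034

[Be–Po2] Bélair, L. – Point, F.: *Separably closed fields and contractive Ore modules*, arXiv:1405.1772

[Ch] Cherlin, G.: *Model theoretic algebra. Selected topics*, Springer LNM **521** (1976)

[Dr–Ku] van den Dries, L. – Kuhlmann, F.-V.: *Images of additive polynomials in $\mathbb F_q((t))$ have the optimal approximation property*, Canad. Math. Bull. **45** (2002), 71–79

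[Fl] Flenner, J.: *Relative decidability and definability in henselian valued fields*, J. Symb. Logic **76** (2011), 1240–1260

[Ka] Kaplansky, I.: *Maximal fields with valuations*, Duke Math. J. **9** (1942), 303–321

[Ku1] Kuhlmann, F.-V.: *Elementary properties of power series fields over finite fields*, J. Symb. Logic **66** (2001), 771–791

[Ku2] Kuhlmann, F.-V.: *Additive polynomials and their role in the model theory of valued fields*, in: Logic in Tehran, Lecture Notes in Logic **26** (2006), 160–203; arXiv:1003.5683

[Ku3] Kuhlmann, F.-V.: *The algebra and model theory of tame valued fields*, J. reine angew. Math. **719** (2016), 1–43

[Ku4] Kuhlmann, F.-V.: *Model theory of tame valued fields and beyond: recent developments and open questions*, arXiv:2512.06386

[On1] Onay, G.: *Valued modules over skew polynomial rings I*, J. Symb. Logic **82** (2017); arXiv:1605.01221

[On2] Onay, G.: *Valued modules over skew polynomial rings 2*, arXiv:1812.07333

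[On3] Onay, G.: *$\mathbb F_p((X))$ is decidable as a module over the ring of additive polynomials*, arXiv:1806.03123

[Roh] Rohwer, T.: *Valued difference fields as modules over twisted polynomial rings*, Ph.D. thesis, Urbana (2003)

[Te] Teissier, B.: *Overweight deformations of affine toric varieties and local uniformization*, in: Valuation Theory in Interaction, EMS, Zürich (2014), 474–565
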